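\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Property $(T)$ for nonabelian universal lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be any group with finitely many extra operations of arity at most $k$
which satisfy addition formulas. We prove that the corresponding transvections
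of $A^n$ generate a group with Kazhdan's property $(T)$ whenever $n\geq 20k+80$,
and we give an explicit Kazhdan constant. In particular, for $n\geq 100$,
property $(T)$ for $EL_n(R)$ does not require the addition of $R$ to be
commutative. The theorem also gives large Kazhdan groups of tame automorphisms
of free algebras over any finitely generated commutative ring, with no primes
inverted.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The main result}
The groups $EL_n(R)$, for a finitely generated ring $R$, and the groups
$\SAut(F_n)$ are defined in the same way. One takes $n$-tuples of elements of
an algebraic structure with a group law, and multiplies one coordinate by an
expression in the others. Both families have property $(T)$ when $n$ is not
too small. The purpose of this paper is to show that the same is true for a
wide class of algebraic structures, with a bound on $n$ that depends only on
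the arity of the operations.

Let $A$ be a group, let $k\geq 1$, and let $\Theta$ be a nonempty set of maps
$A^k\to A$, called \emph{operations}. Maps with fewer arguments, including
constants, are allowed by adding dummy arguments. Write $x_1,x_2,\dots$ for the
coordinate functions on a power of $A$. A \emph{basic function} is one of the form
$$x_j\qquad\text{or}\qquad \theta(x_{j_1},\dots,x_{j_k}),\quad\theta\in\Theta,$$
where the indices may repeat. Functions with values in $A$ are multiplied pointwise.

\begin{Definition}
The set $\Theta$ \emph{has addition formulas} if for all $\theta\in\Theta$,
all $d\geq1$ and all group words $u_1,\dots,u_k$ in $x_1,\dots,x_d$, the function
$\theta(u_1,\dots,u_k)$ is a product of basic functions of $x_1,\dots,x_d$ and
their inverses.
\end{Definition}

For instance, every set of endomorphisms of $A$ has addition formulas, and so
does the multiplication of a ring. More examples appear in
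subsection~\ref{sub:beyond}.

If $w:A^n\to A$ does not depend on $x_i$, the \emph{transvections} $t_i(w)$ and
$\ell_i(w)$ are the permutations of $A^n$ which replace $x_i$ by $x_iw$ and by
$wx_i$, respectively, and keep the other coordinates. Let $\Sigma$ be the set
of all $t_i(w)$ and $\ell_i(w)$, where $w$ is a basic function of the variables
other than $x_i$. Let $E_n(A,\Theta)$ be the group generated by $\Sigma$.

\begin{Theorem}\label{thm:main}
Let $A$ be any group and $\Theta$ a finite set of operations $A^k\to A$ which
has addition formulas. If $n\geq 20k+80$, then $E_n(A,\Theta)$ has property $(T)$.
Its Kazhdan constant satisfies
$$\kappa(E_n(A,\Theta),\Sigma)\geq\frac{1}{50\,N^{0.51}\sqrt n},
\qquad\text{where } N=(8k)^k|\Theta|.$$
\end{Theorem}

The bound on $n$ does not involve $A$ or the number of operations, and neither
bound involves the lengths of the addition formulas. The order $1/\sqrt n$ is
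already best possible for $SL_n(\Z)$ (see \cite{Ka1}). Without addition
formulas the theorem fails for every $n$ (Proposition~\ref{prop:example}).

For $k=1$ the theorem has the following form. A \emph{near-ring} is defined like
a ring with $1$, except that addition need not be commutative and only the
distributive law $(r+r')a=ra+r'a$ is imposed. An element $r$ is
\emph{distributive} if also $r(a+a')=ra+ra'$ for all $a,a'$. For a near-ring $R$,
let $EL_n(R)$ be generated by the permutations of $R^n$ which replace $a_i$ by
$a_i+ra_j$ or by $ra_j+a_i$, where $i\neq j$ and $r\in R$. These are units of
the matrix near-ring of \cite{MW}.

\begin{Corollary}\label{cor:nearring}
Let $n\geq 100$, and let $R$ be a near-ring generated by finitely many
distributive elements. Then $EL_n(R)$ has property $(T)$.
\end{Corollary}

\begin{Remark}
Take for $A$ the free group with $d$ operators (that is, $d$ endomorphisms
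subject to no relations) on $n$ generators, and for $\Theta$ the set of
operators. Then $E_n(A,\Theta)$ is the tame automorphism group of $A$. It maps
onto $\SAut(F_n)$, and also onto the noncommutative universal lattice
$EL_n(\Z\la y_1,\dots,y_d\ra)$. We call it a \emph{nonabelian universal lattice}.
\end{Remark}

Theorem~\ref{thm:main} does not supersede the known results on these two
quotients. For rings the correct range is $n\geq3$ \cite{EJ}, which we do not
reach. Property $(T)$ for $\SAut(F_n)$, in the quantitative form of \cite{KKN},
is an input to our proof. It is the only substantial result that we quote.

\subsection{Property $(T)$ for transvection groups: history of the problem}
Kazhdan obtained property $(T)$ for $SL_n(\Z)$, $n\geq3$, from the ambient Lie
group. Shalom \cite{Sh1} found a proof by bounded generation, and the work of
Shalom \cite{Sh2} and Vaserstein \cite{Va} then covered $EL_n(R)$ for all
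finitely generated commutative rings. Ershov and Jaikin-Zapirain \cite{EJ}
removed commutativity of multiplication. Building on ideas of Dymara and
Januszkiewicz \cite{DJ}, they estimated angles between the fixed subspaces of
subgroups of nilpotent groups.

The angle method, as refined in \cite{Ka2}, also handles some nonlinear
transvections. Caprace and Kassabov \cite{CK} constructed Kazhdan groups of tame
automorphisms of polynomial rings over $\mathbb F_p$ and over $\Z[1/30]$.
Bartholdi and Kassabov \cite{BK} treated free algebras over finitely generated
operads; theirs is the earlier result closest to Theorem~\ref{thm:main}. It holds
in much smaller rank than ours. On the other hand, it needs an abelian group law
and multilinear operations, and all primes up to $3+k+4\sqrt{k-1}$ must be
inverted.

When the group law is not commutative, two transvections of the same coordinate
may generate a free group, so the nilpotent subgroups used in these arguments
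are lost. Property $(T)$ for $\Aut(F_n)$ was proved with the help of a computer,
by means of Ozawa's criterion \cite{Oz}: for $n=5$ in \cite{KNO}, for $n\geq6$
in \cite{KKN}, and for $n=4$ in \cite{Ni1}. Recently Nitsche \cite{Ni2} gave a
proof without a computer for large $n$. Fournier-Facio, Sauer and Schesler
\cite{FSS} gave a criterion which they apply both to $\SAut(F_n)$, for large
$n$, and to elementary groups over rings.

\subsection{An orthogonality theorem for arbitrary coefficient groups}
Our main tool takes the place of the angle estimates for nilpotent groups.
The transvections $t_i(x_j)$ and $\ell_i(x_j)$ will be called \emph{Nielsen moves}.
For $B\subseteq\{1,\dots,n\}$, let $K_B$ be generated by the Nielsen moves with
$i,j\in B$. Following \cite{EJ}, two groups are \emph{$\eps$-orthogonal} if,
in any unitary representation without nonzero invariant vectors of the group
they generate, unit vectors $v$, $v'$ fixed by the first and by the second group
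satisfy $|\la v,v'\ra|\leq\eps$.

\begin{Theorem}\label{thm:angle}
Let $I$ be a set of $2r\geq 50$ indices. For a group $S$ of functions $A^n\to A$
which do not depend on the variables $x_i$, $i\in I$, let $G_S$ be generated by
$K_I$ and the groups $t_i(S)$, $i\in I$. Then any two such groups $G_S$ and
$G_{S'}$ are $(6\cdot 2^{-r})$-orthogonal.
\end{Theorem}

Nothing is assumed about $S$ and $S'$; they may, for example, generate their
free product. The reason for the theorem is that multiplying many coordinates
by $w$ is conjugate, under $K_I$, to multiplying one coordinate by $w$. We deduce
that for a $K_I$-fixed vector, invariance under $G_S$ can be tested on any half
of the coordinates in $I$, with an exponentially small relative error. Then $S$
is tested on one half and $S'$ on the other, and the two tests commute.

\subsection{About the proof of Theorem~\ref{thm:main}}
As in \cite{EJ}, we first obtain a Kazhdan set which is a union of subgroups,
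and only then pass to a finite set. Split the indices into two sets $I$ and $J$
of about equal size. Let $W$ be the group generated by the basic functions of the
variables in $J$, let $U=\prod_{i\in I}t_i(W)$, and let $K=K_{\{1,\dots,n\}}$.

Take a $K$-fixed vector $y$, and let $b$ be its component orthogonal to the
$U$-fixed vectors. We show that $b$ hardly changes if two indices are dropped
from the definition of $U$. For indices in $I$ this follows from the conjugation
just described. For indices in $J$ we use Theorem~\ref{thm:angle}. It shows that
the projections attached to subgroups $S\leq W$ behave almost like the events
$S\subseteq\Lambda$ for a random subgroup $\Lambda$ of $W$. The addition formulas
then give a recursion for the probability that a given variable is needed to
detect that $\Lambda\neq W$.

A Nielsen move involves only two indices, so it moves $b$ by an exponentially
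small multiple of $\|b\|$. The Kazhdan constant of $K$ is at least of order
$1/\sqrt n$, so $b$ is close to a $K$-fixed vector. This forces $K$ and $U$ to be
almost orthogonal.

\subsection{Beyond linear operations}\label{sub:beyond}
A union of sets with addition formulas has addition formulas, so the following
examples can be combined freely.
\begin{itemize}
\item[(a)] Constants and endomorphisms. Also, any crossed homomorphism
$\delta(xy)=\delta(x)\phi(x)\delta(y)\phi(x)^{-1}$, taken together with the
endomorphism $\phi$. Here $k=1$.
\item[(b)] Maps which are homomorphisms in each argument.
\item[(c)] Pairings with $\{xy,z\}=x\{y,z\}x^{-1}\{x,z\}$ and
$\{x,yz\}=\{x,y\}y\{x,z\}y^{-1}$. Here $k=2$.
\item[(d)] A quadratic map of an abelian group together with its polarization
($k=2$), or the $p$-map of a restricted Lie algebra together with the $p$-fold
bracket ($k=p$).
\end{itemize}

An automorphism of a free algebra is \emph{elementary} if it adds to one free
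generator an element of the subalgebra generated by the others, and fixes the
others. From (a) and (b) we obtain the following.

\begin{Corollary}\label{cor:algebras}
Let $R$ be a finitely generated commutative ring, and let $n\geq120$. Let $F$ be
the free algebra on $x_1,\dots,x_n$ in a variety of $R$-algebras with finitely
many bilinear products, such as commutative, associative, Lie or Poisson algebras.
Then $\Aut(F)$ has a subgroup with property $(T)$ which is generated by
elementary automorphisms and contains all elementary automorphisms in the
variables $x_1,\dots,x_{n-4}$.
\end{Corollary}

Theorem~\ref{thm:main} also has content when $A$ is finite. Fix $k$, $d$ and
$n\geq20k+80$. Then the Cayley graphs of $E_n(A,\Theta)$ with respect to $\Sigma$
have bounded degree and uniform expansion, as $A$ runs over all finite groups and
$\Theta$ over all sets of $d$ operations with addition formulas.

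\subsection{Organization of the paper}
Section~2 contains two lemmas on Hilbert spaces and the statement we need from
\cite{KKN}. Section~3 lists relations between transvections.
Theorem~\ref{thm:angle} is proved in Section~4. The addition formulas are
exploited in Section~5, and Theorem~\ref{thm:main} is proved in Section~6.
Section~7 derives the corollaries and discusses the limits of the theorem.

\section{Hilbert space geometry and Kazhdan constants}

All subspaces are closed and all projections are orthogonal.

\subsection{Two lemmas on positive operators}

\begin{Lemma}\label{lem:gap}
Let $X$ be a bounded positive operator on a Hilbert space, let $\Pi$ be the
projection onto a subspace $L$, and let $c>0$. Suppose that
$\|\Pi Xy\|^2\geq c\la Xy,y\ra$ for all $y\in L$. Then
$$\la Xy,y\ra\geq c\,\dist(y,L\cap\Ker X)^2\quad\text{for all }y\in L.$$
\end{Lemma}
\begin{proof}
The operator $T=\Pi X|_L$ is positive, has kernel $L\cap\Ker X$, and satisfies
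$T^2\geq cT$. So its spectrum lies in $\{0\}\cup[c,\infty)$.
\end{proof}

\begin{Lemma}\label{lem:two}
Let $P$ and $P'$ be projections, and $P''$ the projection onto the intersection
of their ranges. Put $Q=1-P$, $Q'=1-P'$ and $Q''=1-P''$. Suppose that $0\leq\eps<1$
and $\operatorname{Re}\la Qy,Q'y\ra\geq-\eps\|Qy\|\|Q'y\|$ for all $y$. Then
$$Q+Q'\geq(1-\eps)Q''\qquad\text{and}\qquad\|PP'-P''\|\leq\eps .$$
\end{Lemma}
\begin{proof}
For $X=Q+Q'$ we have
$\|Xy\|^2\geq(1-\eps)(\|Qy\|^2+\|Q'y\|^2)=(1-\eps)\la Xy,y\ra$.
Lemma~\ref{lem:gap}, with $L$ the whole space, gives the first inequality.

Next, $PP'-P''=(P-P'')(P'-P'')$. Let $v$ and $v'$ be unit vectors in the ranges
of the two factors, with $c=\la v,v'\ra\geq0$. The vector $x=v+v'$ lies in the
range of $Q''$, so the first inequality gives
$$2(1+c)^2\leq\|Px\|^2+\|P'x\|^2\leq(1+\eps)\|x\|^2=2(1+\eps)(1+c).$$
Hence $c\leq\eps$.
\end{proof}

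\subsection{Kazhdan constants}
If $V$ is a unitary representation of a group $G$, we write $V^G$ for the
subspace of fixed vectors. For a finite subset $\Sigma$ of $G$, the
\emph{Kazhdan constant} $\kappa(G,\Sigma)$ is the largest $\kappa$ such that
$$\max_{g\in\Sigma}\|gv-v\|\geq\kappa\,\dist(v,V^G)$$
for all $V$ and all $v\in V$. It suffices to test representations with $V^G=0$.
The group $G$ has \emph{property $(T)$} if $\kappa(G,\Sigma)>0$ for some finite
$\Sigma$.

The group $\SAut(F_n)$ consists of the automorphisms of $F_n$ which have
determinant $1$ on $\Z^n$. It is generated by the Nielsen moves
$x_i\mapsto x_ix_j$ and $x_i\mapsto x_jx_i$.

\begin{Theorem}[Kaluba, Kielak and Nowak \cite{KKN}]\label{thm:KKN}
For $n\geq9$, the Kazhdan constant of $\SAut(F_n)$ with respect to the Nielsen
moves is at least $\frac1{10\sqrt n}$.
\end{Theorem}

This is a weakening of the bound $\big(\lambda(n-2)/(6n(n-1))\big)^{1/2}$ of
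\cite{KKN}, in which $\lambda$ is an explicit constant greater than $0.1$. If the
number $10$ were replaced by a larger one, only the numbers $80$ and $50$ in
Theorem~\ref{thm:main} would change.

\section{Relations between transvections}

We write $[n]=\{1,\dots,n\}$. Permutations act on $A^n$ on the right, and on
functions $f:A^n\to A$ on the left, by $(gf)(a)=f(ag)$. This action is
substitution: $g$ is determined by $gx_1,\dots,gx_n$, and it respects products
and operations. Thus $t_i(w)x_i=x_iw$.

The action of $\Aut(F_n)$ on $A^n=\operatorname{Hom}(F_n,A)$ makes $K_B$ a quotient
of $\SAut(F_{|B|})$. In particular, $K_B$ contains every permutation of the
variables in $B$, composed with the inversion of any one of them if the
permutation is odd. For $|B|\geq 9$, Theorem~\ref{thm:KKN} gives
\begin{equation}\label{eq:KKN}
\dist(v,V^{K_B})^2\leq100|B|\max_\nu\|\nu v-v\|^2
\end{equation}
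in every unitary representation $V$ of $K_B$, where $\nu$ runs over the Nielsen
moves with indices in $B$.

\begin{Lemma}\label{lem:rel}
Let $[n]=I\sqcup J$, let $i\in I$, and let $w,w'$ be functions which depend only
on the variables in $J$. For $B\subseteq I$ put $t_B(w)=\prod_{b\in B}t_b(w)$.
\begin{itemize}
\item[(a)] $t_i(ww')=t_i(w)t_i(w')$, and $t_i(w)$ commutes with $t_{i'}(w')$ for
$i'\in I\setminus\{i\}$.
\item[(b)] If $B\subseteq[n]\setminus\{i\}$ and $w$ does not depend on the
variables in $B$, then $K_B$ commutes with $t_i(w)$.
\item[(c)] If $i\in B\subseteq I$ and $\emptyset\neq B'\subseteq B$, then
$t_{B'}(w)=c\,t_i(w)\,c^{-1}$ for some $c\in K_B$ which does not depend on $w$.
\item[(d)] Each $g\in K_J$ commutes with $K_I$, and $g\,t_i(w)\,g^{-1}=t_i(gw)$.
\end{itemize}
\end{Lemma}
\begin{proof}
Parts (a), (b) and (d) are checked on coordinates. For (c), first let $i\in B'$.
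Let $c$ send $x_b$ to $x_bx_i^{-1}$ for $b\in B'\setminus\{i\}$ and fix the other
variables. For such $b$,
$$c\,t_i(w)\,c^{-1}x_b=c\,t_i(w)(x_bx_i)=c(x_bx_iw)=x_bw.$$
Also $x_i$ goes to $x_iw$, and the remaining variables are fixed. If $i\notin B'$,
choose $b\in B'$ and apply the case just proved to pass from $t_{B'}$ to $t_b$,
then to $t_{\{b,i\}}$, and then to $t_i$.
\end{proof}

For $D\subseteq[n]$, let $W_D$ be the group generated by the basic functions of
the variables in $D$. In particular $W_\emptyset=1$.

\begin{Lemma}\label{lem:W}
Suppose that $\Theta$ has addition formulas.
\begin{itemize}
\item[(a)] $W_D$ is invariant under $K_D$ and under the inversion of any variable.
\item[(b)] If $B\subseteq D$ and $|B|>k$, then the groups $W_{D\setminus\{b\}}$,
$b\in B$, generate $W_D$.
\item[(c)] If $n\geq k+2$, $1\notin J$ and $|J|\geq k$, then $K_{[n]}$ and
$t_1(W_J)$ generate $E_n(A,\Theta)$.
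\end{itemize}
\end{Lemma}
\begin{proof}
Part (a) follows from the addition formulas. Part (b) holds because a basic
function involves at most $k$ variables. For (c), let $w$ be a basic function not
involving $x_i$, and let $x_j$ be another variable not involved in $w$. Conjugation
by a permutation of the variables, combined if necessary with the inversion of
$x_j$, takes $t_i(w)$ into $t_1(W_J)$. Conjugation by the simultaneous inversion of
$x_i$ and $x_j$ takes $t_i(w^{-1})$ to $\ell_i(w)$. Both conjugating elements lie
in $K_{[n]}$.
\end{proof}

\section{The orthogonality theorem}

In this section $I$ is a set of $m=2r$ indices, where $r\geq25$, and
$I=I'\sqcup I''$ with $|I'|=|I''|=r$. Let $W$ be any group of functions which do
not depend on the variables in $I$, and let $V$ be a unitary representation of
$G_W$. Put $H=V^{K_I}$. For a subgroup $S\leq W$ we use the following notation.
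\begin{itemize}
\item $H^S=V^{G_S}$, a subspace of $H$. Note that
$H^S\cap H^{S'}=H^{\la S,S'\ra}$.
\item $P_S$ is the projection of $H$ onto $H^S$, and $Q_S=1-P_S$. These are
operators on $H$.
\item For $B\subseteq I$, $R_{B,S}$ is the projection of $V$ onto the vectors fixed
by all $t_i(S)$, $i\in B$. It need not preserve $H$.
\end{itemize}

\subsection{Testing invariance on a few coordinates}
We consider families $(C_i)_{i\in I}$ of commuting positive contractions of $V$,
of two kinds:
\begin{align*}
&\text{(i)}&&C_i=R_{\{i\},S}\ \text{ for a subgroup }S\leq W,&&\lambda=2;\\
&\text{(ii)}&&C_i=\tfrac14\big(2+t_i(w)+t_i(w)^{-1}\big)\ \text{ for an element }w\in W,
&&\lambda=4.
\end{align*}
Put $C_B=\prod_{i\in B}C_i$. In case (i) we have $C_B=R_{B,S}$. Case (ii) will be
needed only to pass from subgroups to their generators.

\begin{Lemma}\label{lem:one}
If $i\in B\subseteq I$ and $y\in V^{K_B}$, then
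$\la(1-C_B)y,y\ra\leq\lambda\la(1-C_i)y,y\ra$.
\end{Lemma}
\begin{proof}
(i) For $B'\subseteq B$, let $E_{B'}$ be the projection onto the vectors fixed by
the diagonal group $t_{B'}(S)=\{t_{B'}(w):w\in S\}$. Let $M$ be the average of
$E_{B'}$ over all subsets $B'$ of $B$. Each $C_b$ commutes with all the groups
$t_{b'}(S)$, and hence with all $E_{B'}$.

Let $b\in B\setminus B'$. The projection $E_{B'}$ commutes with $t_{B'}(S)$ and with
$t_b(S)$, and so it commutes with $E_{B'\cup\{b\}}$. A vector in the range of both
projections is fixed by $t_b(S)$. Thus $E_{B'}+E_{B'\cup\{b\}}\leq1$ on the range
of $1-C_b$, and therefore $M\leq\frac12$ there. The range of $1-C_B$ is an
orthogonal sum of $M$-invariant subspaces, each lying in the range of some
$1-C_b$. It follows that $1-C_B\leq2(1-M)$.

By Lemma~\ref{lem:rel}(c), $\la(1-E_{B'})y,y\ra=\la(1-C_i)y,y\ra$ for nonempty
$B'$, while $E_\emptyset=1$. This proves the inequality.

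(ii) Now let $M=\prod_{b\in B}\frac12(1+t_b(w))$. This is the average of
$t_{B'}(w)$ over all $B'\subseteq B$, and $C_B=M^*M$. Using
$\|My\|^2\geq2\operatorname{Re}\la My,y\ra-\|y\|^2$ and then
Lemma~\ref{lem:rel}(c), we get
$$\la(1-C_B)y,y\ra\leq2\operatorname{Re}\la(1-M)y,y\ra
\leq2\operatorname{Re}\la(1-t_i(w))y,y\ra=4\la(1-C_i)y,y\ra.\qedhere$$
\end{proof}

\begin{Lemma}\label{lem:decay}
If $y\in H$ and $B\subseteq I$, then
$$\la(C_B-C_I)y,y\ra\leq(1-1/\lambda)^{|B|}\la(1-C_I)y,y\ra .$$
\end{Lemma}
\begin{proof}
Denote the left side by $\tau(B)$. By Lemma~\ref{lem:rel}(b), the vector
$y_B=C_B^{1/2}y$ is fixed by $K_{I\setminus B}$. So for $i\in I\setminus B$,
Lemma~\ref{lem:one} gives
$$\tau(B)=\la(1-C_{I\setminus B})y_B,y_B\ra\leq\lambda\la(1-C_i)y_B,y_B\ra
=\lambda\big(\tau(B)-\tau(B\cup\{i\})\big).$$
The result follows by induction on $|B|$.
\end{proof}

\begin{Proposition}\label{prop:test}
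Let $y\in H$.
\begin{itemize}
\item[(a)] If $S\leq W$, $B\subseteq I$ and $|B|\geq r$, then
$\|R_{B,S}Q_Sy\|^2\leq2^{1-r}\|Q_Sy\|^2$.
\item[(b)] If $w\in W$ and $i\in I$, then
$\|Q_{\la w\ra}y\|^2\leq2\|t_i(w)y-y\|^2$.
\end{itemize}
\end{Proposition}
\begin{proof}
Take a family $(C_i)$ of either kind, with $S=\la w\ra$ in case (ii). Let
$X=1-C_I$, and let $\Pi$ be the projection onto $H$. Then $H\cap\Ker X=H^S$.

Let $\nu$ be a Nielsen move with indices $a,a'\in I$, and let
$B_0=I\setminus\{a,a'\}$. We have $Xy=(1-C_{B_0})y+(C_{B_0}-C_I)y$, and $\nu$ fixes
the first summand. Since $0\leq C_{B_0}-C_I\leq1$, Lemma~\ref{lem:decay} gives
$\|\nu Xy-Xy\|^2\leq4(1-1/\lambda)^{m-2}\la Xy,y\ra$. By \eqref{eq:KKN},
\begin{equation}\label{eq:compress}
\|\Pi Xy\|^2\geq\|Xy\|^2-400m(1-1/\lambda)^{m-2}\la Xy,y\ra
\quad\text{for all }y\in H.
\end{equation}

(a) In case (i), $X$ is a projection, and
$400m\,2^{2-m}=3200r\,4^{-r}\leq2^{-r}$. So Lemma~\ref{lem:gap} applies with
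$c=1-2^{-r}$. For $u=Q_Sy$ it gives $\la C_Iu,u\ra\leq2^{-r}\|u\|^2$. By
Lemma~\ref{lem:decay}, also $\la(C_B-C_I)u,u\ra\leq2^{-r}\|u\|^2$. Adding these two
inequalities proves (a).

(b) In case (ii), we have
$$X^2\geq(1-C_{I'})(1-C_{I''})=X-(C_{I'}-C_I)-(C_{I''}-C_I).$$
By Lemma~\ref{lem:decay}, $\|Xy\|^2\geq(1-2(3/4)^r)\la Xy,y\ra$. For $r\geq25$ we
have $2(3/4)^r+800r(3/4)^{2r-2}<\frac12$. So \eqref{eq:compress} shows that
Lemma~\ref{lem:gap} applies with $c=\frac12$. Together with Lemma~\ref{lem:one},
it gives
$$\|Q_{\la w\ra}y\|^2\leq2\la Xy,y\ra\leq8\la(1-C_i)y,y\ra=2\|t_i(w)y-y\|^2.\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:angle}}
Put $\eps=6\cdot2^{-r}$. Theorem~\ref{thm:angle} is the second inequality below,
in the case $W=\la S,S'\ra$ and $H^W=0$.

\begin{Proposition}\label{prop:angle}
For all subgroups $S,S'\leq W$,
\begin{gather}
Q_S+Q_{S'}\geq(1-\eps)Q_{\la S,S'\ra},\label{eq:sum}\\
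\|P_SP_{S'}-P_{\la S,S'\ra}\|\leq\eps.\label{eq:product}
\end{gather}
\end{Proposition}
\begin{proof}
Let $y\in H$, $u=Q_Sy$ and $u'=Q_{S'}y$. The projections $R=R_{I',S}$ and
$R'=R_{I'',S'}$ commute, because $I'$ and $I''$ are disjoint. Since $R$ fixes $H^S$
and $R'$ fixes $H^{S'}$,
$$0\leq\la(1-R)y,(1-R')y\ra=\la u,u'\ra-\la Ru,u'\ra-\la u,R'u'\ra+\la Ru,R'u'\ra.$$
We have $\la Ru,P_Su'\ra=\la u,P_Su'\ra=0$, and therefore
$\la Ru,u'\ra=\la Ru,RQ_Su'\ra$. In the same way,
$\la u,R'u'\ra=\la R'Q_{S'}u,R'u'\ra$. By Proposition~\ref{prop:test}(a), each of
the last three terms in the display has absolute value at most
$2^{1-r}\|u\|\|u'\|$. Hence $\operatorname{Re}\la u,u'\ra\geq-\eps\|u\|\|u'\|$, and
Lemma~\ref{lem:two} applies.
\end{proof}

\section{Removing variables}

\subsection{Notation}\label{sub:notation}
In this section and the next, $\Theta$ has addition formulas, $n\geq20k+80$, and
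$V$ is a unitary representation of $G=E_n(A,\Theta)$. Finiteness of $\Theta$ is not
needed until subsection~\ref{sub:finite}. We put
$$r=\lfloor n/4\rfloor,\quad I=[2r],\quad J=[n]\setminus I,\quad s=|J|,\quad
W=W_J,\quad\beta=12^{k-1}2^{-r},$$
and keep the notation of Section~4. Then $r\geq5k+20$ and $s\geq2r$. We will use
two numerical estimates:
\begin{equation}\label{eq:numbers}
(2/3)^{s-k}\leq2^{-r}\qquad\text{and}\qquad n\beta\leq\frac1{300000}.
\end{equation}
The first holds because $s-k\geq9r/5$ and $(3/2)^9>2^5$. For the second,
$k-1\leq(r-25)/5$ and $12<(5/3)^5$, so
$n\beta\leq(4r+3)(5/3)^{r-25}2^{-r}$. This bound decreases for $r\geq25$, and its
value at $r=25$ is $103\cdot2^{-25}<1/300000$.

\subsection{The recursion}
Fix a unit vector $z\in H$ which is fixed by $K_J$. For $S\leq W$ put
$\mu(S)=\|P_Sz\|^2$. The function $\mu$ does not increase when $S$ grows. The group
$K_J$ preserves $W$ and $H$, and by Lemma~\ref{lem:rel}(d) we have $gH^S=H^{gS}$ for
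$g\in K_J$. Hence $\mu(gS)=\mu(S)$.

For $B\subseteq D\subseteq J$, let $W(D,B)$ be the group generated by all
$W_{D\setminus\{b\}}$ with $b\in B$. For $1\leq t\leq d\leq s$ define
$$h(d,t)=\mu(W(D,B))-\mu(W_D),\qquad\text{where } |D|=d,\ |B|=t.$$
This number lies in $[0,1]$. It does not depend on the choice of $D$ and $B$, by
Lemma~\ref{lem:W}(a) and the invariance of $\mu$. By Lemma~\ref{lem:W}(b),
$h(d,t)=0$ for $t>k$. Informally, $h(d,t)$ is the probability that each of $t$ given
variables is needed to detect that a random subgroup does not contain $W_D$.

\begin{Lemma}\label{lem:recursion}
If $1\leq t<d\leq s$, then
$$2h(d,t)\leq h(d-1,t)+6h(d,t+1)+7\eps .$$
\end{Lemma}
\begin{proof}
Choose $D\subseteq J$ with $|D|=d$, distinct $a,b\in D$, and
$B\subseteq D\setminus\{a,b\}$ with $|B|=t-1$. Let
$$S_0=\la W(D,B),\,W_{D\setminus\{a,b\}}\ra .$$
For a word $u$ in $x_a$ and $x_b$, let $S(u)$ be generated by $W(D,B)$ and by all
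basic functions evaluated on the list consisting of $u$ and the $x_j$,
$j\in D\setminus\{a,b\}$. Put
$$S_1=S(x_b),\qquad S_2=S(x_a),\qquad S_3=S(x_ax_b).$$
These groups lie between $S_0$ and $W_D$. We have
$$S_1=W(D,B\cup\{a\}),\quad S_2=W(D,B\cup\{b\}),\quad
\la S_1,S_2\ra=W(D,B\cup\{a,b\}).$$
By Lemma~\ref{lem:W}(a), $K_{\{a,b\}}$ preserves $W(D,B)$. So the move
$x_a\mapsto x_ax_b$ takes $(S_1,S_2)$ to $(S_1,S_3)$, and the move
$x_b\mapsto x_ax_b$ takes $(S_1,S_2)$ to $(S_3,S_2)$. Thus for distinct
$i,j\in\{1,2,3\}$,
$$\mu(S_i)-\mu(W_D)=h(d,t),\qquad\mu(\la S_i,S_j\ra)-\mu(W_D)=h(d,t+1).$$

Let $z_i=(P_{S_i}-P_{W_D})z$ for $0\leq i\leq3$. For $i\geq1$ we have
$P_{W_D}\leq P_{S_i}\leq P_{S_0}$, so $\la z_0,z_i\ra=\|z_i\|^2=h(d,t)$. For distinct
$i,j\geq1$, inequality \eqref{eq:product} gives
$\operatorname{Re}\la z_i,z_j\ra\leq h(d,t+1)+\eps$. Expanding
$\|z_0-z_1-z_2-z_3\|^2\geq0$, we obtain
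$$3h(d,t)\leq\|z_0\|^2+6h(d,t+1)+6\eps .$$
Since $\|z_0\|^2=h(d,t)+\mu(S_0)-\mu(S_1)$, it remains to prove that
\begin{equation}\label{eq:step}
\mu(S_0)-\mu(S_1)\leq h(d-1,t)+\eps .
\end{equation}

Let $D'=D\setminus\{a\}$ and $S'=W(D',B\cup\{b\})$. Then $S'$ is contained in both
$S_0$ and $W_{D'}$, and $\la S_0,W_{D'}\ra=S_1$. Apply \eqref{eq:sum} for the pair
$S_0$, $W_{D'}$ to the vector $P_{S'}z$. This gives
$$\big(\mu(S')-\mu(S_0)\big)+\big(\mu(S')-\mu(W_{D'})\big)\geq\mu(S')-\mu(S_1)-\eps .$$
The second bracket equals $h(d-1,t)$, so this is \eqref{eq:step}.
\end{proof}

\begin{Proposition}\label{prop:variables}
Let $y\in H$ be fixed by $K_J$, and let $D\subseteq J$.
\begin{itemize}
\item[(a)] If $|D|=s-2$, then $\|Q_{W_D}y\|^2\geq(1-87\beta)\|Q_Wy\|^2$.
\item[(b)] If $|D|=8k$, then $\|Q_{W_D}y\|^2\geq\frac78\|Q_Wy\|^2$.
\end{itemize}
\end{Proposition}
\begin{proof}
The vector $z=Q_Wy$ is fixed by $K_J$, and $Q_{W_D}y=Q_{W_D}z$. We may assume that
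$\|z\|=1$. Define $\mu$ and $h$ using this vector. Then $\mu(W)=0$, so
$$1-\|Q_{W_D}y\|^2=\mu(W_D)=\sum_{d=|D|+1}^sh(d,1).$$
We claim that for $1\leq t\leq k$ and $t\leq d\leq s$,
\begin{equation}\label{eq:h}
h(d,t)\leq12^{k-t}\big((2/3)^{d-k}+7\eps\big).
\end{equation}
We use downward induction on $t$ and, for fixed $t$, upward induction on $d$. If
$d=t$, the right side is at least $1$. If $d>t=k$, then $h(d,k+1)=0$, and
Lemma~\ref{lem:recursion} gives $2h(d,k)\leq\frac32(2/3)^{d-k}+14\eps$. If $d>t$ and
$t<k$, it gives
$$2h(d,t)\leq12^{k-t}\Big(\big(\tfrac32+\tfrac12\big)(2/3)^{d-k}
+\tfrac{21}2\eps\Big)+7\eps .$$
In both cases \eqref{eq:h} follows.

For $|D|=s-2$, inequalities \eqref{eq:h} and \eqref{eq:numbers} yield
$$\mu(W_D)\leq12^{k-1}\big(\tfrac52(2/3)^{s-k}+14\eps\big)\leq87\beta .$$
For $|D|=8k$, since $12\,(2/3)^7<0.71$, they yield
$$\mu(W_D)\leq2\cdot12^{k-1}(2/3)^{7k}+42n\beta
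\leq\frac{0.71}6+\frac{42}{300000}<\frac18.\qedhere$$
\end{proof}

\section{Property $(T)$ for $E_n(A,\Theta)$}

We keep the notation of subsection~\ref{sub:notation}. Put $K=K_{[n]}$ and
$U=\prod_{i\in I}t_i(W)$. By Lemma~\ref{lem:W}(c), these two groups generate $G$.

\subsection{The angle between $K$ and $U$}

\begin{Theorem}\label{thm:KU}
The groups $K$ and $U$ are $\frac1{\sqrt8}$-orthogonal. This holds whether or not
$\Theta$ is finite.
\end{Theorem}
\begin{proof}
Suppose that $V^G=0$. Let $X=1-R_{I,W}$ be the projection onto $(V^U)^\perp$. Take
$y\in V^K$ and put $b=Xy$. Since $X$ vanishes on $H^W$,
\begin{equation}\label{eq:b}
\|b\|\leq\|Q_Wy\| .
\end{equation}

Let $\nu$ be any Nielsen move, with indices $a,a'\in[n]$. Put
$B=I\setminus\{a,a'\}$, and choose $D\subseteq J\setminus\{a,a'\}$ with $|D|=s-2$.
By Lemma~\ref{lem:rel}(b), $\nu$ fixes the vector
$$b'=(1-R_{B,W_D})y=(1-R_{B,W_D})Q_{W_D}y .$$
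Propositions~\ref{prop:test}(a) and~\ref{prop:variables}(a), together with
\eqref{eq:b}, give
$$\|b'\|^2\geq(1-2^{1-r})(1-87\beta)\|Q_Wy\|^2\geq(1-89\beta)\|b\|^2 .$$
As $1-R_{B,W_D}\leq X$, we have $\|b-b'\|^2=\|b\|^2-\|b'\|^2\leq89\beta\|b\|^2$.
Therefore $\|\nu b-b\|^2\leq356\beta\|b\|^2$. By \eqref{eq:KKN} and
\eqref{eq:numbers},
$$\dist(b,V^K)^2\leq35600\,n\beta\,\|b\|^2\leq\tfrac18\|b\|^2 .$$
Since $\|b\|^2=\la Xy,y\ra$, Lemma~\ref{lem:gap} applies with $L=V^K$ and
$c=\frac78$. Here $L\cap\Ker X=V^G=0$, so
\begin{equation}\label{eq:KU}
\|Xy\|^2\geq\tfrac78\|y\|^2\quad\text{for all }y\in V^K .
\end{equation}
Equivalently, the projection of $y$ onto $V^U$ has norm at most $\|y\|/\sqrt8$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:finite}
Now let $\Theta$ be finite, and suppose that $V^G=0$. For $v\in V$ put
$\delta(v)=\max_{g\in\Sigma}\|gv-v\|$.

First let $y\in V^K$, and choose $D\subseteq J$ with $|D|=8k$. By \eqref{eq:KU},
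\eqref{eq:b} and Proposition~\ref{prop:variables}(b),
$$\|y\|\leq\tfrac87\|Q_{W_D}y\| .$$
The group $W_D$ is generated by $S_0=\la x_j:j\in D\ra$ together with
$N=(8k)^k|\Theta|$ basic functions $w_1,\dots,w_N$. We have $Q_{S_0}y=0$, because
$t_i(S_0)\leq K$ for $i\in I$. By Proposition~\ref{prop:test}(b),
$\|Q_{\la w_j\ra}y\|^2\leq2\delta(y)^2$ for each $j$.

Merge these $N+1$ subgroups in pairs, then merge the results in pairs, and so on,
applying \eqref{eq:sum} each time. After at most $\log_2(2N)$ rounds we reach $W_D$.
Since $(1-\eps)^{-1}\leq2^{0.01}$, we get
$\|Q_{W_D}y\|^2\leq(2N)^{0.01}\cdot2N\delta(y)^2$. Hence
$$\|y\|\leq2N^{0.51}\delta(y).$$

Now let $v\in V$ be arbitrary, and let $y$ be its projection onto $V^K$. By
\eqref{eq:KKN}, $\|v-y\|\leq10\sqrt n\,\delta(v)$, and so
$\delta(y)\leq(1+20\sqrt n)\delta(v)$. As $N\geq8$ and $n\geq100$, we conclude that
$$\|v\|\leq\big(10\sqrt n+2N^{0.51}(1+20\sqrt n)\big)\delta(v)
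\leq50N^{0.51}\sqrt n\,\delta(v).$$
The set $\Sigma$ is finite, so this proves Theorem~\ref{thm:main}.\qed

\begin{Remark}
If $A$ is abelian, then $K_B$ is a quotient of $SL_{|B|}(\Z)$. In that case
Kassabov's Kazhdan constants \cite{Ka1} can be used in place of
Theorem~\ref{thm:KKN}. The numerical constants become larger, but the proof no
longer rests on a computer calculation.
\end{Remark}

\section{Tame automorphism groups}

\subsection{Which transvections lie in $E_n(A,\Theta)$}
A \emph{term} in the variables $x_j$, $j\in D$, is an element of the smallest group
of functions which contains these variables and is closed under the operations in
$\Theta$. For multilinear operations, a version of the next result is proved in
\cite{BK}. The use of spare coordinates with unknown contents is in the spirit of
the register programs of Ben-Or and Cleve \cite{BC}.

\begin{Proposition}\label{prop:terms}
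Suppose that $\Theta$ has addition formulas. Let $w$ be a term in the variables
$x_j$, $j\in D$, and let $i\notin D$. Then $t_i(w)$ and $\ell_i(w)$ belong to
$E_n(A,\Theta)$ in each of the following cases:
\begin{itemize}
\item[(a)] $|D|\leq n-1-k^2$;
\item[(b)] $k=1$ and $n\geq3$.
\end{itemize}
\end{Proposition}
\begin{proof}
(a) Write $G=E_n(A,\Theta)$. Let $T$ be the set of functions $f$ of the variables in
$D$ such that $t_i(f),\ell_i(f)\in G$ for all $i\notin D$. It is a group, and it
contains the variables in $D$. We must show that $\theta(f_1,\dots,f_k)\in T$
whenever $\theta\in\Theta$ and $f_1,\dots,f_k\in T$.

Fix $i\notin D$, and choose $k^2$ distinct variables $z_{p,l}$, $1\leq p,l\leq k$,
whose indices form a set $Z$ disjoint from $D\cup\{i\}$. Put
$$u_{p,0}=z_{p,1},\qquad u_{p,l}=z_{p,l}^{-1}z_{p,l+1}\quad(0<l<k),\qquad
u_{p,k}=z_{p,k}^{-1}f_p .$$
Then $f_p=u_{p,0}u_{p,1}\cdots u_{p,k}$. By the addition formulas,
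$\theta(f_1,\dots,f_k)$ is a product of factors $v^{\pm1}$, where each $v$ is a basic
function evaluated on at most $k$ of the $u_{p,l}$. It suffices to show that
$t_i(v),\ell_i(v)\in G$ for each such $v$.

For each $p$, choose $j_p\in\{0,\dots,k\}$ such that $v$ does not use $u_{p,j_p}$.
Let $g$ send $z_{p,l}$ to $f_p^{-1}z_{p,l}$ whenever $l>j_p$, and fix all other
variables. Then $g\in G$, since $f_p\in T$. For $l\neq j_p$, the function $u_{p,l}$
is a group word in $gz_{p,1},\dots,gz_{p,k}$. By the addition formulas again,
$v=gv'$ for some $v'\in W_Z$. Hence $t_i(v)=g\,t_i(v')\,g^{-1}\in G$, and likewise
$\ell_i(v)\in G$.

(b) If $k=1$, the addition formulas show that the group generated by the terms in
one variable is closed under $\Theta$. So $w$ is a product of such terms, and (a)
applies to each of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nearring}]
Let $A=(R,+)$, and let $\Theta$ consist of the left multiplications by $1$ and by
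the distributive generators. These are endomorphisms of $A$, so $\Theta$ has
addition formulas with $k=1$. The elements $r\in R$ for which $a\mapsto ra$ is a term
form a sub-near-ring containing the generators, so they exhaust $R$. By
Proposition~\ref{prop:terms}(b), $EL_n(R)=E_n(A,\Theta)$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:algebras}]
Let $A=(F,+)$. Let $\Theta$ consist of the products, the multiplications by a finite
set of ring generators of $R$, and the constant $1$ if the algebras are unital. This
set has addition formulas with $k=2$. Since $F$ is free, the terms in
$x_1,\dots,x_n$ form a copy of $F$. The group $E_n(A,\Theta)$ acts on this copy
faithfully, with $\Sigma$ acting by elementary automorphisms. Now apply
Theorem~\ref{thm:main} and Proposition~\ref{prop:terms}(a).
\end{proof}

\subsection{Some concluding remarks}
The addition formulas cannot simply be omitted. The obstruction is the familiar one
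for wreath products (compare \cite{CMV}).

\begin{Proposition}\label{prop:example}
Let $A=\Z^2$ and $\theta(a,b)=(0,|a|)$. Then $E_n(A,\{\theta\})$ does not have
property $(T)$ for any $n\geq2$.
\end{Proposition}
\begin{proof}
Write the points of $A^n$ as pairs $(a,b)\in\Z^n\times\Z^n$. Let $\mathcal P$ be the
set of primitive linear forms on $\Z^n$, taken up to sign. The functions $|f|$,
$f\in\mathcal P$, are linearly independent on $\R^n$, since they fail to be smooth
along distinct hyperplanes. By homogeneity and continuity they are also independent
on $\Z^n$. So the group $M=\bigoplus_{\mathcal P}\Z^n$ acts faithfully on $A^n$, with
$(v_f)$ acting by $(a,b)\mapsto(a,b+\sum_f|f(a)|v_f)$.

The Nielsen moves generate $SL_n(\Z)$, which normalizes $M$ and permutes its
summands transitively. The group $G=E_n(A,\{\theta\})$ lies in $M\rtimes SL_n(\Z)$,
contains $SL_n(\Z)$, and meets every summand of $M$ nontrivially. The affine action
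of $G$ on $M$ preserves the Hamming distance $|\{f:v_f\neq v'_f\}|$ and has unbounded
orbits. The square root of this distance embeds isometrically in a Hilbert space. So
$G$ has an unbounded conditionally negative definite function, which is incompatible
with property $(T)$ \cite[Chapter~2]{BHV}.
\end{proof}

Two questions remain open. The first is the best bound on $n$. In
Corollary~\ref{cor:nearring} the number $100$ cannot be replaced by $3$, because the
nonabelian universal lattices of rank $3$ map onto $\SAut(F_3)$, which does not have
property $(T)$ \cite{Mc}. We do not know whether $n\geq4$ suffices. The second is to
find a necessary and sufficient condition on $\Theta$ for $E_n(A,\Theta)$ to have
property $(T)$ for all large $n$. We have shown only that addition formulas are
sufficient and that some condition is needed.

\begin{thebibliography}{CMV}

\bibitem[BK]{BK} L. Bartholdi and M. Kassabov,
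\emph{Property (T) and many quotients}, arXiv:2308.14529.

\bibitem[BHV]{BHV} B. Bekka, P. de la Harpe and A. Valette,
\emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem[BC]{BC} M. Ben-Or and R. Cleve,
\emph{Computing algebraic formulas using a constant number of registers},
SIAM J. Comput. 21 (1992), 54--58.

\bibitem[CK]{CK} P.-E. Caprace and M. Kassabov,
\emph{Tame automorphism groups of polynomial rings with property (T) and infinitely
many alternating group quotients}, arXiv:2210.00730.

\bibitem[CMV]{CMV} P.-A. Cherix, F. Martin and A. Valette,
\emph{Spaces with measured walls, the Haagerup property and property (T)},
Ergodic Theory Dynam. Systems 24 (2004), 1895--1908.

\bibitem[DJ]{DJ} J. Dymara and T. Januszkiewicz,
\emph{Cohomology of buildings and their automorphism groups},
Invent. Math. 150 (2002), 579--627.

\bibitem[EJ]{EJ} M. Ershov and A. Jaikin-Zapirain,
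\emph{Property (T) for noncommutative universal lattices},
Invent. Math. 179 (2010), 303--347.

\bibitem[FSS]{FSS} F. Fournier-Facio, R. Sauer and E. Schesler,
\emph{Higher Brin--Thompson groups are Kazhdan}, arXiv:2610.09524.

\bibitem[KKN]{KKN} M. Kaluba, D. Kielak and P. W. Nowak,
\emph{On property (T) for $\Aut(F_n)$ and $SL_n(\Z)$},
Ann. of Math. 193 (2021), 539--562; arXiv:1812.03456.

\bibitem[KNO]{KNO} M. Kaluba, P. W. Nowak and N. Ozawa,
\emph{$\Aut(F_5)$ has property (T)}, Math. Ann. 375 (2019), 1169--1191.

\bibitem[Ka1]{Ka1} M. Kassabov, \emph{Kazhdan constants for $SL_n(\Z)$},
Internat. J. Algebra Comput. 15 (2005), 971--995.

\bibitem[Ka2]{Ka2} M. Kassabov, \emph{Subspace arrangements and property T},
Groups Geom. Dyn. 5 (2011), 445--477.

\bibitem[Mc]{Mc} J. McCool,
\emph{A faithful polynomial representation of $\operatorname{Out}F_3$},
Math. Proc. Cambridge Philos. Soc. 106 (1989), 207--213.

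\bibitem[MW]{MW} J. D. P. Meldrum and A. P. J. van der Walt,
\emph{Matrix near-rings}, Arch. Math. 47 (1986), 312--319.

\bibitem[Ni1]{Ni1} M. Nitsche,
\emph{Computer proofs for property (T), and SDP duality}, arXiv:2009.05134.

\bibitem[Ni2]{Ni2} M. Nitsche,
\emph{A computer-free property (T) proof for high-rank $\Aut(F_n)$}, preprint, 2026.

\bibitem[Oz]{Oz} N. Ozawa,
\emph{Noncommutative real algebraic geometry of Kazhdan's property (T)},
J. Inst. Math. Jussieu 15 (2016), 85--90.

\bibitem[Sh1]{Sh1} Y. Shalom, \emph{Bounded generation and Kazhdan's property (T)},
Publ. Math. IH\'ES 90 (1999), 145--168.

\bibitem[Sh2]{Sh2} Y. Shalom, \emph{The algebraization of Kazhdan's property (T)},
Proceedings of the ICM (Madrid, 2006), Vol. II, 1283--1310.

\bibitem[Va]{Va} L. Vaserstein,
\emph{Bounded reduction of invertible matrices over polynomial rings by addition
operations}, preprint, 2006.

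\end{thebibliography}

\end{document}
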